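# A short proof of global existence and modified scattering for the kinetic derivative NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Lee proved global existence, sharp decay and modified scattering for the kinetic derivative NLS on the line, for small data in $H^2\cap H^{1,1}$ and both signs of the nonlocal term. We give a short, self-contained proof. The $H^2$ and weighted bounds all follow from one $L^2$ estimate for the linearized equation. We use no gauge transformation, normal form or Littlewood–Paley decomposition, and we quote no well-posedness theorem.

## 1. Introduction

Let $\mathcal H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. We consider
$$
iu_t+u_{xx}=i\alpha\,\partial_x(|u|^2u)+i\beta\,\partial_x\big(\mathcal H(|u|^2)u\big),\qquad u(0)=\phi .\tag{1.1}
$$
Write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm and $\langle t\rangle=(1+t^2)^{1/2}$. Let $\Sigma=H^2\cap H^{1,1}$, with norm $\|\phi\|_\Sigma=\|\phi\|_{H^2}+\|x\phi\|_{H^1}$.

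**Theorem 1.** *Let $\alpha,\beta\in\mathbb R$ and $0<\delta\le 1/40$. There is $\varepsilon_0>0$ such that the following holds whenever $0<\varepsilon:=\|\phi\|_\Sigma\le\varepsilon_0$.*

*(a) Problem (1.1) has a unique solution $u\in C([0,\infty);\Sigma)$, and $\|u(t)\|_{W^{1,\infty}}\lesssim\varepsilon\langle t\rangle^{-1/2}$.*

*(b) There are $W\in L^\infty$ and a real $\Phi\in L^\infty$ such that, with $\xi=x/2t$ and uniformly in $x$,*
$$
u(t,x)=\frac{e^{ix^2/4t}}{\sqrt{2it}}\,W(\xi)\exp\Big(\frac{i\xi}{2}\big[\alpha|W|^2+\beta\mathcal H(|W|^2)\big](\xi)\log t+i\Phi(\xi)\Big)+O\big(\varepsilon t^{-\frac12-\frac1{12}}\big).
$$

*(c) The norm $\|u(t)\|$ is nonincreasing if $\beta\le0$ and nondecreasing if $\beta\ge0$. Its limit $D_\infty$ satisfies*
$$
D_\infty=(1+O(\varepsilon^2))\|\phi\|,\qquad \big|D_\infty-\|u(t)\|\big|\lesssim\varepsilon^3\langle t\rangle^{-1+\delta}\quad(t\ge0).
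$$

### Previous results

Theorem 1 is the main theorem of Kishimoto and Lee [1, Theorem 1.1], with their exponents made explicit as $\delta_1=1/12$ and $\delta_2=\delta$. To my knowledge theirs is the only existing proof for $\beta\ne0$. It uses:

- separate gauge transformations for positive and negative frequencies;
- an $H^2$ estimate and a weighted $H^1$ estimate, each requiring a normal form and a Littlewood–Paley case analysis;
- an analysis of trilinear oscillatory integrals, together with frequency-localized decay bounds;
- the local theory of the companion paper [2], itself proved with gauge transformations and normal forms.

The paper [2] also proves global well-posedness for large data when $\beta<0$. For $\beta=0$, small-data asymptotics go back to Hayashi and Naumkin [4]. Byars [7, 8] treated that case by wave packets, assuming only that $\|\phi\|_{H^1}+\|x\phi\|_{H^1}$ is small.

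### What is new

The contribution of this paper is the proof. It rests on three observations.

1. **One $L^2$ estimate suffices.** Let $J=x+2it\partial_x$ and $S=\frac12+x\partial_x+2t\partial_t$. The functions $u_t$ and $Su$ solve the linearized equation, and $iJu$ solves it with a harmless source. Together with the mass, their $L^2$ norms control $\|u\|_{H^2}+\|Ju\|_{H^1}$.

2. **One correction term proves that estimate.** In the energy identity for a linearized solution $w$, the only term that loses derivatives is bounded by $\||\partial_x|^{1/2}(\bar uw)\|^2$. It is absorbed by the time derivative of
$$
I=\operatorname{Im}\int\Big(\int_{-\infty}^x|u|^2\Big)\,\bar w\,\mathcal Hw\,dx .
$$

3. **The asymptotic analysis is linear.** Up to integrable errors, $u$ and $u_x$ solve the same Schrödinger equation with a real potential. No trilinear oscillatory integral is needed.

The estimates tolerate a small viscosity, so they also construct the solution, and [2] is not needed. As a by-product we find the exact rate at which the mass converges; see (6.4).

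### Credit for ideas

For $\beta<0$, the favourable sign in the energy identity was observed in [3, Appendix]; see also [2, §2]. The functional $I$ can be viewed as the first-order term of the gauged energy of [2], without frequency cutoffs. It is also an interaction Morawetz functional in the spirit of [11, 12]. It controls the bilinear norm of Ozawa and Tsutsumi [13], which Hadama [14] recently used for related nonlocal equations that have no transport term. The scaling field has been used in a similar way for Benjamin–Ono equations [6, 9, 10]. The scheme combining slowly growing energies with an ODE for the profile is that of Hayashi and Naumkin [5]. No result of these papers is used below.

## 2. Preliminaries

Put
$$
A=\alpha+\beta\mathcal H,\qquad \rho=|u|^2,\qquad V=A\rho,\qquad \Lambda=|\partial_x|^{1/2},\qquad (f,g)=\int f\bar g .
$$
We work with
$$
u_t=(i+\nu)u_{xx}+(Vu)_x,\qquad 0\le\nu\le1,\tag{2.1}
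$$
which is (1.1) when $\nu=0$. The viscosity serves only to construct solutions, and may be ignored on a first reading. Unless indicated otherwise, constants depend only on $\alpha,\beta,\delta$. The Fourier transform is unitary.

The operator $\mathcal H$ is a skew-adjoint isometry of $L^2$. It preserves real functions and commutes with positive dilations, and $\partial_x\mathcal H=\Lambda^2$. Its kernel $1/(\pi(x-y))$ gives
$$
xAf=A(xf)+\frac\beta\pi\int f\qquad\text{if }\langle x\rangle f\in L^2.\tag{2.2}
$$
We freely use $\|f\|_\infty^2\le\|f\|\|f_x\|$ and $|(f_x,g)|\le\|\Lambda f\|\|\Lambda g\|$, as well as
$$
J=e^{it\partial_x^2}xe^{-it\partial_x^2},\qquad [J,\partial_t-i\partial_x^2]=0,\qquad [\partial_x,J]=1,\qquad J(ag)=aJg+2ita_xg .
$$

Set
$$
\mu(t)=\|u\|_\infty+\|u_x\|_\infty,\qquad X(t)=\|u\|_{H^2}+\|Ju\|_{H^1}.
$$
The product rule gives
$$
\|V\|_{H^1}\lesssim\|\rho\|_{H^1}\lesssim\mu\|u\|,\qquad \|Vu\|_{H^1}\lesssim\mu^2\|u\|.\tag{2.3}
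$$
Using $\rho_x=2\operatorname{Re}(\bar uu_x)$ for $t\le1$ and $t\rho_x=\operatorname{Im}(\bar uJu)$ for $t\ge1$, we also get
$$
\|V_x\|_{H^1}\lesssim\|\rho_x\|_{H^1}\lesssim\langle t\rangle^{-1}\mu X.\tag{2.4}
$$
Solutions of (2.1) in $C([0,T];H^2)$ satisfy the mass identity
$$
\frac d{dt}\|u\|^2+2\nu\|u_x\|^2=\int V_x\rho=\beta\|\Lambda\rho\|^2.\tag{2.5}
$$

We need two elementary commutator bounds.

**Lemma 2.** *For $g\in L^2$,*
$$
\|[\Lambda,a]g\|+\|\Lambda[\mathcal H,a]g\|\lesssim\|a\|_{W^{1,\infty}}\|g\|\qquad(a\in W^{1,\infty}),\tag{2.6}
$$
$$
\|\partial_x[\mathcal H,a]g\|\lesssim\|a_x\|_{H^1}\|g\|\qquad(a\in H^2).\tag{2.7}
$$

*Proof.* By density, assume $g$ is Schwartz. Let $k(y)$ be $|y|^{-3/2}$ or $\operatorname{sgn}(y)|y|^{-3/2}$, and put
$$
Mg(x)=\int k(y)\big(g(x)-g(x-y)\big)\,dy .
$$
The symbol $\int k(y)(1-e^{-iy\xi})\,dy$ converges absolutely. It is nonzero, homogeneous of degree $1/2$, and even or odd respectively. So $M$ is a nonzero multiple of $\Lambda$ or of $\Lambda\mathcal H$. Now
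$$
[M,a]g(x)=\int k(y)\big(a(x)-a(x-y)\big)g(x-y)\,dy,
$$
and $|y|^{-3/2}\min(1,|y|)$ is integrable. Hence $\|[M,a]g\|\lesssim\|a\|_{W^{1,\infty}}\|g\|$. Since $\Lambda[\mathcal H,a]=[\Lambda\mathcal H,a]-[\Lambda,a]\mathcal H$, this proves (2.6).

For (2.7), note that $|\xi|\,|\operatorname{sgn}\xi-\operatorname{sgn}\zeta|\le2|\xi-\zeta|$. By Plancherel and Young, the left side is therefore $\lesssim\|\widehat{a_x}\|_{L^1}\|g\|\lesssim\|a_x\|_{H^1}\|g\|$. ∎

## 3. The linearized equation

The linearization of (2.1) at $u$ is the real-linear operator
$$
\mathcal Lw=w_t-(i+\nu)w_{xx}-(Vw)_x-Kw,\qquad Kw=\partial_x\big(u\,A(2\operatorname{Re}(\bar uw))\big).
$$

**Proposition 3.** *There is $\eta_0\in(0,1]$ with the following property. Let $u,w\in C([0,T];H^2)$. Suppose that $u$ solves (2.1), that $\|u\|+\mu\le\eta_0$ on $[0,T]$, and that $F=\mathcal Lw\in C([0,T];L^2)$. Put*
$$
\kappa=\mu^2+\|V_x\|_{H^1}+\nu\|u_x\|^2 .
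$$
*Then, for $0\le t\le T$,*
$$
\|w(t)\|+\Big(\int_0^t\|\Lambda(\bar uw)\|^2\,ds\Big)^{1/2}\lesssim e^{C\int_0^t\kappa}\Big(\|w(0)\|+\int_0^t\|F\|\,ds\Big).
$$

*Proof.* The equations give $u,w\in C^1([0,T];L^2)$, which justifies the calculations below. All constants are independent of $\eta_0$. Write
$$
Z=\|\Lambda(\bar uw)\|,\qquad N(g)=\|\Lambda(\bar ug)\|+\mu\|g\| .
$$

**Step 1: the plain energy.** Let $r=2\operatorname{Re}(\bar uw)$. For $g\in H^1$ we have $(Kw,g)=-(Ar,(\bar ug)_x)+(Ar,\bar u_xg)$. Hence
$$
|(Kw,g)|\lesssim N(w)N(g).\tag{3.1}
$$
Since $2\operatorname{Re}((Vw)_x,w)=\int V_x|w|^2$, there is a constant $C_0$ such that
$$
\frac d{dt}\|w\|^2\le C_0Z^2-2\nu\|w_x\|^2+C\kappa\|w\|^2+2\|F\|\|w\|.\tag{3.2}
$$

**Step 2: the correction.** Put
$$
m=\int_{-\infty}^x\rho,\qquad z=\mathcal Hw,\qquad I=\operatorname{Im}\int m\bar wz .
$$
Then $\|m\|_{W^{1,\infty}}\le\eta_0^2$ and $|I|\le\eta_0^2\|w\|^2$. We have $I'=\operatorname{Im}\int m_t\bar wz+\ell(w_t)$, where
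$$
\ell(g)=\operatorname{Im}\int m(\bar gz+\bar w\,\mathcal Hg)=-\operatorname{Im}\big(g,\;m\mathcal Hw+\mathcal H(mw)\big).
$$
We insert $w_t=iw_{xx}+Kw+(Vw)_x+\nu w_{xx}+F$ and treat each term.

*Dispersion.* Integrating by parts,
$$
\ell(iw_{xx})=\operatorname{Re}\int m\,(\bar wz_x-\bar w_xz)_x=-2\operatorname{Re}(\bar uz_x,\bar uw)-\operatorname{Re}\int\rho_x\bar wz .
$$
Moreover,
$$
\bar uz_x=\Lambda^2(\bar uw)-\partial_x[\mathcal H,\bar u]w-\bar u_xz .
$$
So (2.6) gives
$$
\ell(iw_{xx})\le-2Z^2+C\mu\|w\|Z+C\mu^2\|w\|^2\le-\tfrac32Z^2+C\mu^2\|w\|^2 .
$$

*The term $Kw$.* Apply (2.6) to the identities
$$
\bar u\mathcal Hg=\mathcal H(\bar ug)-[\mathcal H,\bar u]g,\qquad \Lambda(m\bar ug)=m\Lambda(\bar ug)+[\Lambda,m](\bar ug).
$$
This gives $N(\mathcal Hg)\lesssim N(g)$ and $N(mg)\lesssim\eta_0^2N(g)$. By (3.1),
$$
|\ell(Kw)|\lesssim\eta_0^2N(w)^2\lesssim\eta_0^2Z^2+\mu^2\|w\|^2 .
$$

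*Transport.* We have $\mathcal H(Vw)_x=(Vz)_x+\partial_x[\mathcal H,V]w$ and $(V\bar w)_xz+\bar w(Vz)_x=(V\bar wz)_x+V_x\bar wz$. Therefore
$$
\ell((Vw)_x)=\operatorname{Im}\int(mV_x-\rho V)\bar wz+\operatorname{Im}\int m\bar w\,\partial_x[\mathcal H,V]w .
$$
This is $O(\kappa\|w\|^2)$, by (2.7) and the bound $\|V\|_\infty\lesssim1$ from (2.3).

*Viscosity and source.* We have $|\ell(F)|\le2\|F\|\|w\|$ and
$$
\ell(\nu w_{xx})=\nu\operatorname{Im}\int(\rho_x\bar wz-2m\bar w_xz_x)\le2\mu^2\|w\|^2+2\nu\eta_0^2\|w_x\|^2 .
$$

*The weight.* By (2.1),
$$
m_t=2\operatorname{Re}\big((i+\nu)\bar uu_x\big)+\int_{-\infty}^x\Big(2\operatorname{Re}\big(\bar u(Vu)_x\big)-2\nu|u_x|^2\Big).
$$
Thus $\|m_t\|_\infty\lesssim\kappa$ by (2.3).

For small $\eta_0$, these bounds add up to
$$
I'\le-Z^2+2\nu\eta_0^2\|w_x\|^2+C\kappa\|w\|^2+2\|F\|\|w\|.\tag{3.3}
$$

**Step 3: conclusion.** Let $E=\|w\|^2+(C_0+1)I$, and require $(C_0+1)\eta_0^2\le\frac12$. Then $\frac12\|w\|^2\le E\le\frac32\|w\|^2$. By (3.2) and (3.3),
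$$
E'+Z^2\le C\kappa E+C\|F\|E^{1/2}.
$$
Gronwall's inequality bounds $E^{1/2}$ as claimed. Integrating the same inequality then bounds $\int_0^tZ^2$. ∎

## 4. A priori bounds

In this section $u\in C([0,T];\Sigma)$ solves (2.1) and satisfies the bootstrap assumption
$$
Q(t):=\|u(t)\|+\langle t\rangle^{1/2}\mu(t)+\langle t\rangle^{-\delta}X(t)\le\eta\qquad(0\le t\le T),\tag{4.1}
$$
where $\eta\le\eta_0$ is small in terms of $\alpha,\beta,\delta$. By (2.4),
$$
\|V_x\|_{H^1}+\|\rho_x\|_{H^1}\lesssim\eta^2\langle t\rangle^{-3/2+\delta}.\tag{4.2}
$$

### 4.1. Energy bounds from the symmetries

Let $Y$ be the space with norm $\|g\|_{H^4}+\|xg\|_{H^3}$.

**Proposition 4.** *Assume also that $u\in C([0,T];Y)$, that $\nu T\le1$, and that $\|u(0)\|_\Sigma\le2\varepsilon$. Then*
$$
\|u(t)\|\lesssim\varepsilon,\qquad X(t)\lesssim\varepsilon\langle t\rangle^\delta .
$$
*Moreover, each $w\in\{u_t,\,Su,\,iJu\}$ satisfies*
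$$
\|w(t)\|^2+\int_0^t\|\Lambda(\bar uw)\|^2\,ds\lesssim\varepsilon^2\langle t\rangle^{2\delta}.\tag{4.3}
$$

*Proof.* By (2.5), (4.2) and Gronwall's inequality,
$$
\|u(t)\|^2+\nu\int_0^t\|u_x\|^2\,ds\lesssim\|u(0)\|^2\lesssim\min(\varepsilon,\eta)^2 .
$$
Hence $\int_0^t\kappa\lesssim\eta^2\log(2+t)$. For small $\eta$, the exponential in Proposition 3 is therefore $\lesssim\langle t\rangle^{\delta/2}$. Also, by (2.3),
$$
\|Vu\|_{H^1}\lesssim\varepsilon\langle t\rangle^{-1}.\tag{4.4}
$$

The three functions $w$ lie in $C([0,T];H^2)$ and satisfy $\|w(0)\|\lesssim\varepsilon$. We claim that
$$
\mathcal Lu_t=0,\qquad \mathcal L(Su)=0,\qquad \mathcal L(iJu)=-iVu-2i\nu u_x.\tag{4.5}
$$
The functions $u(t+s,x)$ and $\lambda^{1/2}u(\lambda^2t,\lambda x)$ also solve (2.1). Differentiating at $s=0$ and at $\lambda=1$ gives the first two identities. For $w=iJu$ we have $2\operatorname{Re}(\bar uw)=-2t\rho_x$, so $Kw=-2t(V_xu)_x$. Hence
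$$
iJ\partial_x(Vu)=\partial_x(Vw-2tV_xu)-iVu=(Vw)_x+Kw-iVu .
$$
Also $iJu_{xx}=w_{xx}-2iu_x$. Applying $iJ$ to (2.1) now gives the third identity.

Proposition 3 gives (4.3) for $u_t$ and $Su$, with $\delta/2$ in place of $\delta$. By (2.1),
$$
(i+\nu)u_{xx}=u_t-(Vu)_x,\qquad Ju_x=Su-\tfrac12u-2\nu t\,u_{xx}-2t(Vu)_x.\tag{4.6}
$$
Using (4.4) and $\nu t\le1$, we obtain
$$
\|u\|_{H^2}+\|Ju_x\|\lesssim\varepsilon\langle t\rangle^{\delta/2}.
$$
It follows that $\int_0^t\|Vu+2\nu u_x\|\,ds\lesssim\varepsilon\langle t\rangle^{\delta/2}$. Proposition 3 then gives (4.3) for $iJu$. Since $(Ju)_x=Ju_x+u$, the bound on $X$ follows. ∎

### 4.2. The profile equation

For $t\ge1$, define
$$
\tilde g(\xi)=e^{it\xi^2}\hat g(\xi),\qquad g^\sharp(\xi)=\sqrt{2it}\,e^{-it\xi^2}g(2t\xi).
$$
Let $f=e^{-it\partial_x^2}g$, so that $\tilde g=\hat f$ and $\|xf\|=\|Jg\|$. By the formula for the Schrödinger kernel, $g^\sharp$ is the Fourier transform of $e^{ix^2/4t}f$. Since $\|(e^{ix^2/4t}-1)/x\|=ct^{-1/4}$, Cauchy–Schwarz gives
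$$
\|\tilde g\|_\infty\lesssim\|g\|+\|Jg\|,\qquad \|g^\sharp-\tilde g\|_\infty\lesssim t^{-1/4}\|Jg\|.\tag{4.7}
$$

Introduce the real functions
$$
b=xV,\qquad h(t,\xi)=b(t,2t\xi).
$$

**Proposition 5.** *Let $g=u$ or $g=u_x$. For $1\le t\le T$, uniformly in $\xi$,*
$$
\partial_t\tilde g=\Big(\frac{ih}{2t}-\nu\xi^2\Big)\tilde g+O(\eta^3t^{-6/5}).\tag{4.8}
$$

*Proof.* We first bound $b$. From $xu=Ju-2itu_x$ we get $\|xu\|_\infty\lesssim\eta t^{1/2}$. Since $(x\rho)_x=\rho+t^{-1}\operatorname{Im}(x\bar uJu)$, it follows that
$$
\|x\rho\|\lesssim\eta^2t^{1/2},\qquad \|(x\rho)_x\|\lesssim\eta^2t^{-1/2+\delta}.\tag{4.9}
$$
By (2.2), $b=A(x\rho)+\frac\beta\pi\|u\|^2$. Hence
$$
\|b\|_\infty\lesssim\eta^2t^{\delta},\qquad \|b_x\|\lesssim\eta^2t^{-1/2+\delta}.
$$

Next, use $g_x=\frac{ix}{2t}g+\frac1{2it}Jg$ to write the equation for $g$ as
$$
g_t-(i+\nu)g_{xx}=\frac{i}{2t}\,bg+G,\qquad
G=\frac{VJg}{2it}+\begin{cases}V_xu,&g=u,\\ 2V_xu_x+V_{xx}u,&g=u_x.\end{cases}
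$$
Both $g$ and the right side of its equation are continuous in time with values in $L^1$. So we may take Fourier transforms pointwise in $\xi$. By (2.3) and (4.2),
$$
\|\tilde G\|_\infty\lesssim\|G\|_{L^1}\lesssim t^{-1}\|V\|X+\|V_x\|_{H^1}X\lesssim\eta^3t^{-3/2+2\delta}.
$$

Finally, $(bg)^\sharp=hg^\sharp$. Applying (4.7) to $bg$ and to $g$ gives
$$
\|\widetilde{bg}-h\tilde g\|_\infty\lesssim t^{-1/4}\big(\|b\|_\infty\|Jg\|+t\|b_x\|\|g\|_\infty\big)\lesssim\eta^3t^{-1/4+2\delta}.
$$
Since $\frac14-2\delta\ge\frac15$, this proves (4.8). ∎

**Corollary 6.** *Under the hypotheses of Proposition 4, $Q(t)\le C_1(\varepsilon+\eta^3)$ on $[0,T]$.*

*Proof.* By Proposition 4 and Sobolev embedding, it remains to bound $\mu(t)$ for $t\ge1$. Let $g=u$ or $u_x$. The coefficient in (4.8) has nonpositive real part, so
$$
\|\tilde g(t)\|_\infty\le\|\tilde g(1)\|_\infty+C\eta^3\lesssim X(1)+\eta^3\lesssim\varepsilon+\eta^3 .
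$$
By (4.7), $\sqrt{2t}\,\|g\|_\infty=\|g^\sharp\|_\infty\lesssim\varepsilon+\eta^3+t^{-1/4}X\lesssim\varepsilon+\eta^3$. ∎

## 5. Proof of Theorem 1(a)

**Approximate solutions.** Choose $\phi_n\in Y$ with $\phi_n\to\phi$ in $\Sigma$ and $\|\phi_n\|_\Sigma\le2\varepsilon$. Let $\nu=1/n$ and $P(t)=e^{t(i+\nu)\partial_x^2}$. We have $xP(t)=P(t)(x-2t(i+\nu)\partial_x)$. By Plancherel, $P(t)$ is therefore strongly continuous on $Y$, and
$$
\|P(t)\partial_xg\|_Y\le C_\nu t^{-1/2}\|g\|_Y\qquad(0<t\le1).
$$
Recall the product estimate $\|fg\|_{H^k}\lesssim\|f\|_{H^1}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{H^1}$. It shows that $u\mapsto Vu$ is Lipschitz on bounded subsets of $Y$, and that $\|Vu\|_Y\lesssim\|u\|_\Sigma^2\|u\|_Y$.

The contraction principle, applied to Duhamel's formula, gives a local solution $u_n$ of (2.1) with data $\phi_n$, continuous in $Y$. The last bound is linear in $\|u\|_Y$. So $u_n$ continues as long as its $\Sigma$ norm, which is $\lesssim\langle t\rangle X(t)$, stays bounded.

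Enlarge $C_1$ so that $Q(0)\le C_1\varepsilon$, and put $\eta=3C_1\varepsilon$. Choose $\varepsilon_0$ so small that Section 4 applies and $\eta^3\le\varepsilon$. For $T\le n$, Corollary 6 improves the bound $Q\le3C_1\varepsilon$ on $[0,T]$ to $Q\le2C_1\varepsilon$. By continuity, $u_n$ exists on $[0,n]$ and satisfies (4.1) and (4.3) there.

**The limit.** On each interval $[0,T]$, the sequence $u_n$ is bounded in $\Sigma$ and $\partial_tu_n$ is bounded in $L^2$. The embedding $\Sigma\subset L^2$ is compact. By Arzelà–Ascoli and interpolation, a subsequence converges in $C([0,T];H^1\cap W^{1,\infty})$ for every $T$. The limit $u$ solves (1.1), is weakly continuous in $\Sigma$, and satisfies $Q(t)\le\eta$ for all $t\ge0$. This includes the decay estimate.

**Continuity in $\Sigma$.** Let $w$ be $u_t$, $Su$ or $iJu$. By (4.6), it suffices to show that each $w$ is continuous in $L^2$. Each is weakly continuous, so we need only prove that $\|w(t)\|$ is continuous.

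The corresponding functions $w_n$ converge weakly to $w$ in $L^2((0,T)\times\mathbb R)$, while $u_n$ and $V_n$ converge uniformly. Thus (4.5) holds in distributions with $\nu=0$, and (4.3) gives $N(w)\in L^2(0,T)$.

Let $R$ be convolution with a standard even mollifier $\chi_\theta$. Then
$$
\partial_x[R,a]g=\int\chi_\theta'(x-y)\big(a(y)-a(x)\big)g(y)\,dy-a_xRg .
$$
This gives Friedrichs' bound $\|[R,a]g\|_{H^1}\lesssim\|a\|_{W^{1,\infty}}\|g\|$, uniformly in $\theta$. In particular, $N(Rg)\lesssim N(g)$. Now
$$
\frac d{dt}\|Rw\|^2=\int V_x|Rw|^2+2\operatorname{Re}\big(\partial_x[R,V]w,Rw\big)+2\operatorname{Re}\big(Kw+\mathcal Lw,R^2w\big).
$$
The proof of (3.1) needs only $N(w)<\infty$. So the right side is bounded in absolute value by $C_T(1+N(w)^2)$, which is integrable and independent of $\theta$. Integrating between two times and letting $\theta\to0$ shows that $\|w(t)\|^2$ is continuous.

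**Uniqueness.** Let $u+w\in C([0,T];H^2)$ be another solution with the same data. Then $\mathcal Lw$ is the $x$-derivative of terms at least quadratic in $w$. Since $H^1$ is an algebra,
$$
\|\mathcal Lw\|\le C\|w\|_{H^1}^2\le C\|w\|_{H^2}\|w\|,
$$
with $C$ depending on the two solutions. Proposition 3 and Gronwall's inequality give $w=0$. ∎

## 6. Proof of Theorem 1(b) and (c)

Now $\nu=0$, and (4.1) holds for all times with $\eta=3C_1\varepsilon$.

### Modified scattering

For $t<1$, the estimate in (b) follows from $\|u\|_\infty+\|W\|_\infty\lesssim\varepsilon$. So let $t\ge1$, and put
$$
\gamma=u^\sharp,\qquad B(t,\xi)=\int_1^th(s,\xi)\,\frac{ds}{2s}.
$$
Since $\widetilde{u_x}=i\xi\tilde u$, Proposition 5 gives $\langle\xi\rangle|\partial_t(e^{-iB}\tilde u)|\lesssim\varepsilon^3t^{-6/5}$. Also $\langle\xi\rangle|\tilde u(1)|\lesssim\varepsilon$ by (4.7). Hence $e^{-iB}\tilde u$ has a limit $W$, with
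$$
\langle\xi\rangle|W|\lesssim\varepsilon,\qquad \langle\xi\rangle|\tilde u-e^{iB}W|\lesssim\varepsilon^3t^{-1/5}.
$$
We have $i\xi\gamma=(u_x)^\sharp-(Ju)^\sharp/(2it)$, and the last term is $O(t^{-1/2}X)$. So (4.7), applied to $u$ and $u_x$, yields
$$
\langle\xi\rangle|\gamma-e^{iB}W|\lesssim\varepsilon t^{-1/5}.\tag{6.1}
$$
In particular,
$$
\big||\gamma|^2-|W|^2\big|\lesssim\varepsilon^2t^{-1/5}\langle\xi\rangle^{-2}.\tag{6.2}
$$

It remains to expand $B$. Put $q(t,\xi)=\xi|\gamma|^2=(x\rho)(t,2t\xi)$. By (2.2) and dilation invariance,
$$
h=Aq+\frac\beta\pi\|\gamma\|^2 .
$$
By (6.2) and (4.9),
$$
\big\|q-\xi|W|^2\big\|\lesssim\varepsilon^2t^{-1/5},\qquad \|\partial_\xi q\|\lesssim\varepsilon^2t^\delta .
$$
Hence, for $t\le s\le2t$,
$$
\|Aq(s)-Aq(t)\|_\infty\lesssim\varepsilon^2t^{(\delta-1/5)/2}\le\varepsilon^2t^{-1/12}.\tag{6.3}
$$
Summing over the times $2^jt$ shows that $Aq$ converges uniformly, at this rate, to its $L^2$ limit $A(\xi|W|^2)$. We take the continuous representative of this limit. Using (6.2) for $\|\gamma\|^2$, and (2.2) once more, we obtain
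$$
\|h(t)-h_\infty\|_\infty\lesssim\varepsilon^2t^{-1/12},\qquad h_\infty:=A(\xi|W|^2)+\frac\beta\pi\|W\|^2=\xi A(|W|^2).
$$
Therefore $\Phi=\int_1^\infty(h(s)-h_\infty)\frac{ds}{2s}$ is real and bounded, and
$$
B=\tfrac12\,\xi A(|W|^2)\log t+\Phi+O(\varepsilon^2t^{-1/12}).
$$
Insert this into (6.1), and recall that $u(t,x)=(2it)^{-1/2}e^{ix^2/4t}\gamma(t,x/2t)$. This proves (b).

### The mass

Monotonicity follows from (2.5). By (2.5) and (4.2),
$$
\Big|\frac d{dt}\|u\|^2\Big|\le\|V_x\|_\infty\|u\|^2\lesssim\varepsilon^2\langle t\rangle^{-3/2+\delta}\|u\|^2 .
$$
Thus $e^{-C\varepsilon^2}\|\phi\|\le\|u(t)\|\le e^{C\varepsilon^2}\|\phi\|$. So $D_\infty$ exists and equals $(1+O(\varepsilon^2))\|\phi\|$.

Also $\|\Lambda\rho\|^2\le\|\rho\|\|\rho_x\|\le\mu\|u\|\|\rho_x\|$. By (2.5) and (4.2) again,
$$
\Big|\frac d{dt}\|u\|\Big|\lesssim\mu\|\rho_x\|\lesssim\varepsilon^3\langle t\rangle^{-2+\delta}.
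$$
Integrating from $t$ to $\infty$ proves (c). ∎

**Remark (the exact rate).** By (4.2), $\|\partial_\xi|\gamma|^2\|=(2t)^{3/2}\|\rho_x\|\lesssim\varepsilon^2t^\delta$. Combine this with (6.2) and $\|\Lambda f\|^2\le\|f\|\|f'\|$, and sum dyadically as after (6.3). This gives
$$
\|\Lambda(|\gamma|^2-|W|^2)\|\lesssim\varepsilon^2t^{-1/12},\qquad \|\Lambda(|W|^2)\|\lesssim\varepsilon^2 .
$$
Since $\|\Lambda\rho\|=(2t)^{-1}\|\Lambda(|\gamma|^2)\|$, integrating (2.5) yields
$$
D_\infty^2-\|u(t)\|^2=\frac{\beta}{4t}\,\big\|\Lambda(|W|^2)\big\|^2+O(\varepsilon^4t^{-13/12})\qquad(t\ge1).\tag{6.4}
$$
For $\beta\neq0$ the leading term is nonzero, because $\|W\|=D_\infty>0$.

## References

1. N. Kishimoto and K. Lee, *Global solution and asymptotic behavior for the kinetic derivative NLS on $\mathbb R$*, arXiv:2508.08647.
2. N. Kishimoto and K. Lee, *Local and global well-posedness for the kinetic derivative NLS on $\mathbb R$*, arXiv:2507.20271.
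3. N. Kishimoto and Y. Tsutsumi, *Gauge transformation for the kinetic derivative nonlinear Schrödinger equation on the torus*, arXiv:2303.17359.
4. N. Hayashi and P. I. Naumkin, *Asymptotic behavior in time of solutions to the derivative nonlinear Schrödinger equation*, Ann. Inst. H. Poincaré Phys. Théor. 68 (1998).
5. N. Hayashi and P. I. Naumkin, *Asymptotics for large time of solutions to the nonlinear Schrödinger and Hartree equations*, Amer. J. Math. 120 (1998).
6. N. Hayashi and P. I. Naumkin, *Large time asymptotics of solutions to the generalized Benjamin–Ono equation*, Trans. Amer. Math. Soc. 351 (1999).
7. A. Byars, *Global dynamics of small data solutions to the derivative nonlinear Schrödinger equation*, arXiv:2406.17152.
8. A. Byars, *Modified scattering and asymptotic completeness for the derivative nonlinear Schrödinger equation*, arXiv:2508.16794.
9. A. Byars, *Dispersive decay for the modified Benjamin–Ono equation with small data*, arXiv:2611.17444.
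10. M. Ifrim and D. Tataru, *Well-posedness and dispersive decay of small data solutions for the Benjamin–Ono equation*, Ann. Sci. Éc. Norm. Supér. 52 (2019).
11. F. Planchon and L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
12. J. Colliander, M. Grillakis and N. Tzirakis, *Tensor products and correlation estimates with applications to nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 62 (2009).
13. T. Ozawa and Y. Tsutsumi, *Space-time estimates for null gauge forms and nonlinear Schrödinger equations*, Differential Integral Equations 11 (1998).
14. S. Hadama, *Small-data $L^2$ theory for the intermediate NLS and the Calogero–Moser derivative NLS*, arXiv:2608.01138.
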